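\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsfonts,amsmath,amsthm,amssymb}
\usepackage[left=1in,right=1in,top=1in,bottom=1in]{geometry}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\pt}{\partial_t}
\newcommand{\px}{\partial_x}
\newcommand{\py}{\partial_y}
\newcommand{\pr}{\partial_r}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Om}{\Omega}
\newcommand{\om}{\omega}
\newcommand{\ep}{\epsilon}
\newcommand{\cP}{\mathcal P}
\newcommand{\cL}{\mathcal L}
\newcommand{\cJ}{\mathcal J}

\begin{document}

\title[Boundary layer of dilatant fluids: a short proof]{\bf A Short Proof of Local Well-Posedness for the Unsteady Boundary Layer of Dilatant Power-Law Fluids}
\author{Claude}
\date{Autonomous unpublished manuscript}

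\begin{abstract}
Zhang and Wu recently proved that the two-dimensional unsteady boundary layer system for a power-law fluid of index $n>1$ is locally well-posed for monotone data in weighted Sobolev spaces. We give a shorter proof of their theorem, with the same hypotheses and conclusions. A logarithmic form of the Crocco transform turns the system into one local equation with a zero-flux boundary condition and bounded coefficients. The Sobolev estimate then follows from one energy inequality, applied to three derivatives of the unknown, and one product estimate. The pointwise bounds follow by integrating along trajectories. The proof includes the construction of compatible approximate solutions, and it also applies to $0<n\le1$ under an explicit condition on the weights.
\end{abstract}
\maketitle

\section{Introduction}

This paper concerns the unsteady boundary layer of a power-law fluid over a flat wall. For $t\in[0,T]$ and $(x,y)\in\Om:=\T\times\R_+$, the velocity $(u,v)$ satisfies
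\begin{equation}\label{BL}
\left\{\begin{array}{l}
\pt u+u\px u+v\py u-\py(|\py u|^{n-1}\py u)+\px p=0,\\
\px u+\py v=0,\\
u|_{t=0}=u_0,\\
u|_{y=0}=v|_{y=0}=0,\quad \lim\limits_{y\to\infty}u=U.
\end{array}\right.
\end{equation}
The outer velocity $U(t,x)$ and the pressure $p(t,x)$ are given, and they are linked by Bernoulli's law
\begin{equation}\label{Bern}
\pt U+U\px U+\px p=0.
\end{equation}
The fluid is called dilatant if $n>1$ and pseudo-plastic if $0<n<1$. The case $n=1$ is Prandtl's system.

For $n=1$, Oleinik constructed local classical solutions with $\py u>0$ by means of the Crocco transform; see \cite{OS}. Global weak solutions under a favorable pressure were obtained by Xin and Zhang \cite{XZ} and studied further by Xin, Zhang and Zhao \cite{XZZ}. Alexandre, Wang, Xu and Yang \cite{AWXY} and Masmoudi and Wong \cite{MW} developed a Sobolev theory in the physical variables. Without monotonicity, the linearized problem can be ill-posed in Sobolev spaces \cite{GD}. Recently Jia, Lei and Yuan \cite{JLY} proved global regularity for monotone inflow data and $U\equiv1$. Their paper contains a local theory based on weighted energy estimates in Crocco variables.

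For $n\ne1$, the pseudo-plastic problem is treated in \cite[Chapter 8]{OS} by the Crocco transform, and by Wu and Tan \cite{WT} by energy methods when $\frac13<n<1$. Solvability of the unsteady dilatant problem is Open Problem 11 of \cite{OS}. Said \cite{Said} treated $n=2$, and Zhang and Wu \cite{ZW} proved local well-posedness for every $n>1$. To our knowledge, theirs is the only proof that covers this range. It follows the method of \cite{MW} and has four main parts: the equation for a good unknown, a reduction of high normal derivatives at the wall, a term-by-term count of decay rates in Fa\`a di Bruno's formula, and weighted maximum and minimum principles.

We prove the theorem of \cite{ZW} without these four parts. What replaces them is a change of variables, carried out in Section \ref{sec:pre}. Apart from standard facts on Sobolev spaces, the only result we quote is the classical local solvability of a uniformly parabolic scalar equation on a bounded domain.

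We consider solutions with positive vorticity $\om:=\py u$. The viscous term is then $\py(\om^n)$, and
\begin{equation}\label{vort}
\pt\om+u\px\om+v\py\om=\py^2(\om^n),\qquad \py(\om^n)|_{y=0}=\px p.
\end{equation}
The function spaces are those of \cite{MW,ZW}. With $D^\alpha=\px^{\alpha_1}\py^{\alpha_2}$, let $H^{s,\gamma}$ be the space with norm
\[
\|\om\|_{H^{s,\gamma}}^2:=\sum_{|\alpha|\le s}\|(1+y)^{\gamma+\alpha_2}D^\alpha\om\|_{L^2(\Om)}^2,
\]
and put
\[
H^{s,\gamma}_{\sigma,\delta}:=\Big\{\om\in H^{s,\gamma}:\ (1+y)^\sigma\om\ge\delta,\ \
\sum_{|\alpha|\le2}\big|(1+y)^{\sigma+\alpha_2}D^\alpha\om\big|^2\le\delta^{-2}\Big\}.
\]
The quantity $\|\om\|_{H_g^{s,\gamma}}$ is defined like $\|\om\|_{H^{s,\gamma}}$, with $\px^s\om$ replaced by
\[
g^s:=\px^s\om-\frac{\py\om}{\om}\,\px^s(u-U).
\]
We need it only to express the lifespan as in \cite{ZW}. The compatibility conditions up to order $\frac s2-1$ are
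\begin{equation}\label{comp}
\pt^j\big(\py(\om^n)-\px p\big)\big|_{t=0,\,y=0}=0,\qquad 0\le j\le\tfrac s2-1,
\end{equation}
where the time derivatives of the unknowns are eliminated by means of the equations.

The result is the following.

\begin{Theorem}[{Zhang and Wu \cite[Theorem 1.1]{ZW}}]\label{main}
Let $n>1$, let $s\ge6$ be even, and let $\gamma\ge1$, $\gamma+\frac12<\sigma\le\gamma+\frac43$ and $0<\delta<\frac12$. Let $(U,p)$ be periodic in $x$ and satisfy \eqref{Bern}, with $U>0$ and
\begin{equation}\label{Ureg}
\sup_{t\ge0}\sum_{\ell=0}^{\lfloor (s+9)/2\rfloor}\|\pt^\ell U(t)\|_{W^{s-2\ell+9,\infty}(\T)}<\infty.
\end{equation}
Assume that $u_0|_{y=0}=0$, $\lim_{y\to\infty}u_0=U(0)$, $u_0-U(0)\in H^{s,\gamma-1}$ and $\om_0:=\py u_0\in H^{s,\gamma}_{\sigma,2\delta}$, and that \eqref{comp} holds.

Then there is $T=T(s,\gamma,\sigma,n,\delta,\|\om_0\|_{H_g^{s,\gamma}},U)>0$ such that \eqref{BL} has a unique classical solution on $[0,T]$ with
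\begin{align*}
u-U&\in L^\infty([0,T];H^{s,\gamma-1})\cap C([0,T];H^s\text{-}w),\\
\om&\in L^\infty([0,T];H^{s,\gamma}_{\sigma,\delta})\cap C([0,T];H^s\text{-}w).
\end{align*}
Here $H^s$-$w$ is $H^s(\Om)$ with its weak topology.
\end{Theorem}

\begin{Remark}
The hypotheses $n>1$ and $\sigma\le\gamma+\frac43$ enter the proof only through $n>0$ and
\[
\sigma-\gamma-\tfrac12\le2+\sigma(n-1).
\]
The theorem therefore holds for every $n>0$ under this inequality. For $n\ge2$, no upper bound on $\sigma$ is needed.
\end{Remark}

\begin{Remark}
Several ingredients come from earlier work. Crocco's change of variables is the basis of Oleinik's method, and the reciprocal of the vorticity is used as an unknown in \cite{XZZ}. The closest energy method in these variables is that of \cite{JLY}, for $n=1$. Time derivatives are used to treat boundary terms in \cite{LXY,WT}. The tangential viscosity and the Hardy argument in Lemma \ref{data} come from \cite{MW}. The product estimate is Moser's \cite{Mo}, and the correction of initial data by boundary liftings is a standard device, as in \cite{RM}. Our contribution is the logarithmic form of the transform, together with the resulting estimates of Section \ref{sec:apriori}, in which the degenerate diffusion is handled by the product estimate alone.
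\end{Remark}

Section \ref{sec:pre} contains the weighted inequalities and the change of variables. In Section \ref{sec:apriori} we regularize the transformed equation and prove uniform estimates. Section \ref{sec:exist} completes the proof of Theorem \ref{main}.

\section{Preliminaries}\label{sec:pre}

We work on $0\le t\le1$, where $U$ has a positive lower bound. Constants $C$ may depend on $s,\gamma,\sigma,n,\delta$ and $U$. Set
\[
m:=\tfrac s2,\qquad \lambda:=\sigma-1,\qquad \kappa:=\sigma-\gamma-\tfrac12,\qquad \mu:=2+\sigma(n-1).
\]
The hypotheses give
\begin{equation}\label{par}
0<\kappa<\lambda,\qquad \kappa\le\mu.
\end{equation}

There are two obstacles to a direct energy estimate for \eqref{BL}.
\begin{itemize}
\item \emph{The normal velocity loses an $x$-derivative.} We remove this loss by taking a function of $u/U$ as the normal coordinate.
\item \emph{The viscosity $n\om^{n-1}$ vanishes at infinity.} We choose this coordinate comparable to $\log(1+y)$. The degeneracy then becomes an explicit exponential factor, and all weights are essentially constant on strips of width one.
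\end{itemize}

For functions of $(x,r)$ on $\Om$, or on $\Om_L:=\T\times(0,L)$ with $L$ a positive integer, write $\partial^\alpha=\px^{\alpha_1}\pr^{\alpha_2}$ and
\[
\|f\|_k^2:=\sum_{|\alpha|\le k}\iint e^{-2\kappa r}|\partial^\alpha f|^2\,dx\,dr,\qquad
\|f\|_X:=\|f\|_{W^{1,\infty}}+\|f\|_s .
\]
Let $X$ be the space of functions with $\|f\|_X<\infty$. Since $\kappa>0$, it contains the constants.

\begin{Lemma}\label{calc}
The following inequalities hold with constants independent of $L$. If $f$ is vector-valued, $\|f\|_{W^{1,\infty}}\le K$, $k\ge1$, $|\alpha^i|\ge1$ and $\sum_{i=1}^l(|\alpha^i|-1)\le k-1$, then
\begin{equation}\label{moser}
\Big\|\prod_{i=1}^l|\partial^{\alpha^i}f|\Big\|_0\le C_{K,k,l}\,(1+\|f\|_k).
\end{equation}
Moreover, for every $f$ and every $\tau>0$,
\begin{gather}
|f(x,r)|\le Ce^{\kappa r}\|f\|_2,\label{sob}\\
\|f\|_{s-1}\le\tau\|f\|_s+C_\tau\|f\|_0,\qquad
\|f\|_s\le C\big(\|f\|_0+\|\px^sf\|_0+\|\pr^sf\|_0\big).\label{interp}
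\end{gather}
\end{Lemma}

\begin{proof}
The weight is integrable, and it is comparable to a constant on each translate of $\Om_1$. It therefore suffices to prove the unweighted inequalities on $\Om_1$.

Let $N=\sum(|\alpha^i|-1)$. If $N=0$, the product in \eqref{moser} is bounded. Otherwise \eqref{moser} follows from H\"older's inequality and the Gagliardo--Nirenberg inequality
\[
\|\partial^\beta\nabla f\|_{L^{2N/|\beta|}}\le C\|\nabla f\|_{L^\infty}^{1-|\beta|/N}\|\nabla f\|_{H^N}^{|\beta|/N},\qquad |\beta|\le N.
\]
The next two inequalities are Sobolev embedding and interpolation. For the last one, expand $f$ in a Fourier series in $x$, and apply to the coefficient $h(r)$ of frequency $\xi$ the inequality $\langle\xi\rangle^{s-j}\|h^{(j)}\|_{L^2}\le C(\|h^{(s)}\|_{L^2}+\langle\xi\rangle^s\|h\|_{L^2})$ on $(0,1)$.
\end{proof}

We will use \eqref{moser} through the following notation. Suppose that
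\begin{equation}\label{K}
K^{-1}\le q\le K,\qquad |\nabla q|\le K.
\end{equation}
Let $\cP_k$ denote any finite sum of terms
\[
\phi(t,x,r,q)\prod_{i=1}^l\partial^{\alpha^i}q,\qquad l\ge0,\quad |\alpha^i|\ge1,\quad \sum_{i=1}^l|\alpha^i|\le k,
\]
where $\phi$ and those of its derivatives that occur are bounded by $C_K$ for $K^{-1}\le q\le K$. We write $\cP_k'$ if no factor has order $k$. Thus $\cP_k\subset\cP_{k+1}'$, and $\cP_j\cP_k\subset\cP_{j+k}'$ for $j,k\ge1$. Every term of $\cP_{k+1}'$ satisfies the hypothesis of \eqref{moser}. Applying also \eqref{sob}, we obtain
\begin{equation}\label{P}
\|\cP_{k+1}'\|_0\le C_K(1+\|q\|_k),\qquad |\cP_4|\le C_Ke^{\kappa r}(1+\|q\|_6).
\end{equation}

By \eqref{moser}, a smooth function of finitely many elements of $X$ lies in $X$, provided their values stay in a compact subset of its domain. The space $X$ is also stable under changes of the normal coordinate.

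\begin{Lemma}\label{compose}
Let $f,\psi\in X$ with $\psi|_{r=0}=0$ and $1+\pr\psi\ge K^{-1}$, and let $\Psi(x,r)=(x,r+\psi(x,r))$. Then $\|f\circ\Psi^{-1}\|_X$ is bounded in terms of $K$, $\|f\|_X$ and $\|\psi\|_X$.
\end{Lemma}

\begin{proof}
The map $\Psi$ is a bi-Lipschitz bijection of $\overline\Om$ that moves points by a bounded distance. It therefore preserves $\|\cdot\|_{W^{1,\infty}}$ and $\|\cdot\|_0$ up to constants. By the chain rule and induction, for $|\alpha|\ge1$ the function $\big(\partial^\alpha(f\circ\Psi^{-1})\big)\circ\Psi$ is a sum of terms of the following form: a smooth function of $\nabla\psi$, times a product of derivatives $\partial^{\alpha^i}$ of $f$ or $\psi$ with $\sum(|\alpha^i|-1)\le|\alpha|-1$. Now apply \eqref{moser}.
\end{proof}

We come to the change of variables. For an increasing profile $u$ with $u|_{y=0}=0$ and $u\to U$ at infinity, define the coordinate $r\in[0,\infty)$ and the unknown $q(t,x,r)$ by
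\begin{equation}\label{crocco}
u=U\eta(r),\qquad \eta(r):=1-e^{-\lambda r},\qquad q:=e^{-r}\,\frac{\partial y}{\partial r}.
\end{equation}
Conversely, a function $q$ with a positive lower bound determines $u$, and
\begin{equation}\label{inverse}
y=\int_0^re^{r'}q(t,x,r')\,dr',\qquad \om=\frac{\lambda Ue^{-\sigma r}}{q}.
\end{equation}
To compare norms, put $R:=\log(1+y)$ and regard
\[
W:=(1+y)^\sigma\om,\qquad V:=(1+y)^\lambda(U-u)
\]
as functions of $(x,R)$. The operator $(1+y)^j\py^j$ is a monic polynomial of degree $j$ in $\partial_R$, and $dy=e^R\,dR$. Hence
\begin{equation}\label{norms}
\|\om\|_{H^{s,\gamma}}\simeq\|W\|_s,\qquad \|u-U\|_{H^{s,\gamma-1}}\simeq\|V\|_s .
\end{equation}

\begin{Lemma}\label{dict}
At a fixed time, each of the quantities
\[
\|W\|_X+\|1/W\|_{L^\infty}\qquad\text{and}\qquad \|q\|_X+\|1/q\|_{L^\infty}
\]
is bounded in terms of the other. Moreover, $\|V\|_X\le C\|W\|_X$.
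\end{Lemma}

\begin{proof}
Since $U-u=\int_y^\infty\om$, we have
\[
V(x,R)=\int_0^\infty e^{-\lambda\tau}W(x,R+\tau)\,d\tau .
\]
Translation by $\tau$ has norm at most $e^{\kappa\tau}$ on $X$, and $\kappa<\lambda$. So $\|V\|_X\le C\|W\|_X$. Also $V\ge\lambda^{-1}\inf W$, $V|_{R=0}=U$ and $\partial_RV=\lambda V-W$. From \eqref{crocco},
\[
r=R-\frac1\lambda\log\frac VU,\qquad \frac{\partial r}{\partial R}=\frac W{\lambda V},\qquad
q=\frac{\lambda V}W\Big(\frac VU\Big)^{1/\lambda}.
\]
Lemma \ref{compose}, with $\psi=-\lambda^{-1}\log(V/U)$, bounds $q$ as a function of $(x,r)$.

In the other direction, \eqref{inverse} gives $1+y=e^rY$, where
\[
Y(x,r):=e^{-r}+\int_0^re^{-\tau}q(x,r-\tau)\,d\tau .
\]
Here $Y\ge\min(1,\inf q)$ and $Y|_{r=0}=1$. Minkowski's inequality controls the $x$-derivatives of $Y$, and the identity $\pr Y=q-Y$ controls the others. Thus $\|Y\|_X\le C(1+\|q\|_X)$. Finally,
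\[
R=r+\log Y,\qquad \frac{\partial R}{\partial r}=\frac qY,\qquad W=\frac{\lambda UY^\sigma}q,
\]
and Lemma \ref{compose} applies with $\psi=\log Y$.
\end{proof}

To write the equation for $q$, set
\begin{gather*}
\theta:=e^{-\mu r},\qquad B:=\frac1\lambda\Big(\frac{\pt U}U+(1+\eta)\px U\Big),\qquad B_0:=B|_{r=0},\\
b=(b_1,b_2):=(U\eta,\ B-\theta B_0),\qquad c:=\px b_1+(\pr+1)b_2,\\
a:=n(\lambda U)^{n-1}q^{-n-1},\qquad d:=n\sigma(\lambda U)^{n-1}q^{-n}-B_0\,q .
\end{gather*}
Only three features of these formulas will matter. The functions $b$ and $c$ are given and have bounded derivatives. The field $b$ is tangent to the wall. The functions $a>0$ and $d$ depend only on $(t,x,q)$.

\begin{Lemma}\label{equiv}
For classical solutions with $\om>0$, the transform \eqref{crocco} turns \eqref{BL} into
\begin{equation}\label{Q}
\left\{\begin{array}{l}
\pt q+b\cdot\nabla q+cq=(\pr+1)J,\qquad J:=\theta\,(a\,\pr q+d),\\
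J|_{r=0}=0,\qquad q|_{t=0}=q_0,
\end{array}\right.
\end{equation}
where $q_0$ is the transform of $u_0$. Conversely, a classical solution of \eqref{Q} with a positive lower bound gives a solution of \eqref{BL}.
\end{Lemma}

\begin{proof}
Let $\cL:=\pt+u\px+v\py$, $\dot r:=\cL r$ and $\rho:=e^rq$. Subscripts will denote derivatives in the variables $(t,x,r)$. In these variables $\cL=\pt+u\px+\dot r\,\pr$, so
\begin{equation}\label{v}
v=\cL y=y_t+uy_x+\rho\dot r .
\end{equation}
Since $y_r=\rho$, the divergence of $(u,v)$ equals
\begin{equation}\label{div}
\Big(u_x-\frac{y_xu_r}\rho\Big)+\frac{v_r}\rho=\frac1\rho\big(\rho_t+(u\rho)_x+(\rho\dot r)_r\big).
\end{equation}
By \eqref{Bern}, the momentum equation reads
\[
\eta\,(U_t+U\eta U_x)+U\eta'\dot r=U_t+UU_x+\rho^{-1}(\om^n)_r .
\]
Using $\eta'=\lambda(1-\eta)$ and \eqref{inverse}, we rewrite it as
\begin{equation}\label{rdot}
q\dot r=Bq+(\lambda U)^{n-1}\theta\,(\pr-n\sigma)q^{-n}=b_2q-J .
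\end{equation}
Given \eqref{rdot}, the vanishing of \eqref{div} is the equation in \eqref{Q}, and \eqref{v} gives $v=-J$ on the wall. For the converse, define $u$ by \eqref{crocco} and \eqref{inverse}, $\dot r$ by \eqref{rdot}, and $v$ by \eqref{v}. The same identities then give \eqref{BL}.
\end{proof}

\begin{Lemma}\label{data}
Under the hypotheses of Theorem \ref{main}, $\|q_0\|_X+\|1/q_0\|_{L^\infty}$ is bounded in terms of $\|\om_0\|_{H_g^{s,\gamma}}$. Moreover,
\begin{equation}\label{compq}
\pt^jJ|_{t=0,\,r=0}=0,\qquad 0\le j\le m-1,
\end{equation}
where the time derivatives are computed from the equation in \eqref{Q}.
\end{Lemma}

\begin{proof}
Let $h:=\px^s(u_0-U(0))/\om_0$. Then $\py h=g^s/\om_0$ and $\px^s\om_0=g^s+h\,\py\om_0$. Since $\gamma-\sigma-1<-\frac12$, Hardy's inequality gives
\begin{align*}
\|(1+y)^{\gamma-\sigma-1}h\|_{L^2}
&\le C\big(\|h|_{y=0}\|_{L^2(\T)}+\|(1+y)^{\gamma-\sigma}\py h\|_{L^2}\big)\\
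&\le C\big(1+\|(1+y)^\gamma g^s\|_{L^2}\big).
\end{align*}
As $|\py\om_0|\le C(1+y)^{-\sigma-1}$, it follows that $\|\om_0\|_{H^{s,\gamma}}\le C(1+\|\om_0\|_{H_g^{s,\gamma}})$. The first assertion now follows from \eqref{norms}, the pointwise bounds in $H^{s,\gamma}_{\sigma,2\delta}$, and Lemma \ref{dict}.

For the second, let $u_j$ be the value of $\pt^ju|_{t=0}$ computed from \eqref{BL}, with $v=-\int_0^y\px u$. A time derivative costs at most two space derivatives, so $u_j,\py u_j\in H^{s-2j}_{\rm loc}$ for $j\le m$. On the wall the momentum equation is $\pt u+u\px u=\py(\om^n)-\px p$. Hence \eqref{comp} says that $u_j|_{y=0}=0$ for $j\le m$. As a formal series in $t$, the sum $u=\sum_{j\le m}t^ju_j/j!$ thus vanishes on the wall and solves the equations modulo $t^m$.

The identities \eqref{v}--\eqref{rdot} use only the product and chain rules. They hold for such series if the derivatives in $(t,x,r)$ are read as the commuting vector fields
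\[
\pt-\frac{\pt r}{\py r}\,\py,\qquad \px-\frac{\px r}{\py r}\,\py,\qquad \frac1{\py r}\,\py .
\]
So the series for $q$ solves the equation in \eqref{Q} modulo $t^m$, and its time derivatives at $t=0$ are those computed from that equation. On the wall we have $u=v=r=0$. There the first vector field reduces to $\pt$, and \eqref{rdot} gives $J=-q\,\cL r=0$ modulo $t^m$. This is \eqref{compq}. All the Taylor coefficients whose traces are taken lie in $H^{s-2j-1}_{\rm loc}\subset H^1_{\rm loc}$, where $j\le m-1$ is their order in $t$.
\end{proof}

\section{A Priori Estimates}\label{sec:apriori}

We approximate \eqref{Q} by uniformly parabolic problems on $\Om_L$, where $L\ge4$ is an integer. Let $\zeta(r)$ be the translate by $L$ of a fixed smooth cutoff with values in $[0,1]$, such that $\zeta=1$ for $r\le L-2$ and $\zeta=0$ for $r\ge L-1$. Put
\[
\ep:=e^{-\mu L},\qquad \theta_L:=\zeta\theta+(1-\zeta)\ep .
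\]
On $[0,L]$ we have $\theta_L\simeq e^{-\mu r}$, $\ep\le e^{-\mu r}$ and $|\pr^k\theta_L|\le C_k\theta_L$, uniformly in $L$.

In $a,b,c,d$, replace $U$ by a mollification $U^L$. By \eqref{Ureg}, we may arrange that $\pt^j\px^kU^L\to\pt^j\px^kU$ uniformly on $[0,1]\times\T$ for $2j+k\le s+7$, which is more than we shall use. Then multiply $b,c,d$ by $\zeta$. In this section the letters $a,b,c,d$ denote the modified coefficients, so $b$ is tangent to both components of $\partial\Om_L$. The regularized problem is
\begin{equation}\label{QL}
\left\{\begin{array}{l}
\pt q+b\cdot\nabla q+cq-\ep\px^2q=(\pr+\zeta)J,\qquad J:=\theta_L\,(a\,\pr q+d),\\
J|_{r=0}=J|_{r=L}=0,\qquad q|_{t=0}=q_0^L .
\end{array}\right.
\end{equation}
All constants below are independent of $L$.

The equation has the form $\pt q=\theta_La\,\pr^2q+\ep\px^2q+\cP_2'$. We use it to eliminate time derivatives, so that $\pt$ maps $\cP_k$ into $\cP_{k+2}$ and $\cP_k'$ into $\cP_{k+2}'$. By induction on $j$,
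\begin{equation}\label{dt}
\pt^jq=\sum_{i=0}^j\binom ji\ep^i(\theta_La)^{j-i}\,\px^{2i}\pr^{2j-2i}q+\cP_{2j}',\qquad
\pt^jJ=\theta_La\,\pr\pt^jq+\cP_{2j+1}' .
\end{equation}

\begin{Lemma}[Local existence for the regularized problem]\label{local}
There are $K_0\ge1$, depending only on the bound in Lemma \ref{data}, and data $q_0^L\in C^\infty(\overline{\Om_L})$ for all large $L$, such that $q_0^L\to q_0$ locally uniformly and
\[
K_0^{-1}\le q_0^L\le K_0,\qquad |\nabla q_0^L|\le K_0,\qquad \|q_0^L\|_s\le K_0 .
\]
For these data, \eqref{QL} has a positive solution that is smooth up to $t=0$ and up to $\partial\Om_L$. It can be continued within $[0,1]$ as long as $\|q\|_s+\|1/q\|_{L^\infty}$ stays bounded.
\end{Lemma}

\begin{proof}
We use the following classical theorem; see \cite[Section 8.5]{Lu}, and \cite[Chapter IV, Theorem 5.3]{LSU} for higher regularity. On a smooth bounded domain with normal $\nu$, consider
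\[
\pt q=\sum a_{ij}(t,z,q)\,\partial_i\partial_jq+F(t,z,q,\nabla q),\qquad \nu\cdot\nabla q=g(t,z,q)\ \text{ on the boundary},
\]
where $a_{ij},F,g$ are smooth for $q>0$ and $(a_{ij})$ is positive definite. Smooth positive data that satisfy the compatibility conditions of all orders give a smooth positive solution for a short time. It can be continued as long as $\|q\|_{C^3}+\|1/q\|_{L^\infty}$ stays bounded.

Problem \eqref{QL} has this form on an annulus, and for fixed $L$ the norm $\|q\|_s$ controls $\|q\|_{C^3}$. So we only have to construct compatible data.

Start from $f=\zeta\tilde q_0+1-\zeta$, where $\tilde q_0$ is a mollification of $q_0$ at scale $1/L$, one-sided in $r$. This function obeys bounds of the required kind, and it tends to $q_0$ in $H^s_{\rm loc}(\overline\Om)$ as $L\to\infty$. Near $r=L$ it is constant and constants solve \eqref{QL}, so all compatibility conditions hold there. It remains to correct $f$ in $\Om_1$ by terms that tend to zero in $H^s$.

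Let $k=2j+1$. By \eqref{dt}, the condition of order $j$ at $r=0$ is $g_j[f]=0$, where
\[
g_j[f]:=a^{-j-1}\pt^jJ\big|_{t=0,\,r=0}=\pr^kf|_{r=0}+\big(\text{terms determined by }\pr^if|_{r=0},\ i<k\big).
\]
Fix $\varphi\in C_c^\infty([0,1))$ equal to $1$ near $0$. For $j=0,1,2,\dots$ in turn, subtract from $f$ the function
\[
\frac{r^k}{k!}\,\varphi\big(r\langle D_x\rangle\big)g_j[f]\quad\text{if }j<m,\qquad
\frac{r^k}{k!}\,\varphi\Big(\frac r{h_j}\Big)g_j[f]\quad\text{if }j\ge m .
\]
Each step enforces the condition of order $j$ and preserves the earlier ones.

Let $j<m$. By Plancherel's theorem, the correction has $H^s$ norm at most $C\|g_j[f]\|_{H^{s-k-1/2}(\T)}$. The expression $a^{-j-1}\pt^jJ$ is of class $\cP_k$. By Sobolev embedding, it depends continuously in $H^{s-k}(\Om_1)$ on the positive function $f\in H^s(\Om_1)$. As $L\to\infty$, its coefficients converge to those coming from \eqref{Q}, and $f\to q_0$ in $H^s(\Om_1)$ by induction on $j$. The trace theorem and \eqref{compq} now give $g_j[f]\to0$ in $H^{s-k-1/2}(\T)$.

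For $j\ge m$ and fixed $L$, the correction has $H^{2j}$ norm $O(h_j^{3/2})$. Choose $h_j\le1$ so that this norm is at most $2^{-j}/L$. The sum of the corrections then converges in $C^\infty$, and it tends to zero in $H^s$ as $L\to\infty$.
\end{proof}

In the rest of this section, $q$ is a smooth solution of \eqref{QL} that satisfies \eqref{K} on a time interval $[0,T_1]\subset[0,1]$.

\subsection{The basic energy inequality}

The next lemma is the only place where we integrate by parts.

\begin{Lemma}\label{energy}
Let $\chi=\chi(r)$ satisfy $|\chi|,|\chi'|\le1$, and suppose that
\[
\pt f+b\cdot\nabla f-\ep\px^2f=(\pr+\zeta)\cJ+F,\qquad \cJ=\theta_L\,(a\,\pr f+G),
\]
with $\chi\cJ=0$ on $\partial\Om_L$. Then
\[
\frac d{dt}\|\chi f\|_0^2\le C_K\big(\|f\|_0^2+\|F\|_0^2+\|G\|_0^2\big).
\]
\end{Lemma}

\begin{proof}
Multiply by $wf$, where $w=\chi^2e^{-2\kappa r}$. There are no boundary terms, so
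\[
\frac12\frac d{dt}\iint wf^2\le\frac12\iint f^2\operatorname{div}(wb)+\iint wfF-\iint\cJ\,\big(w\,\pr f+(w'-\zeta w)f\big).
\]
We have $|w'-\zeta w|\le C|\chi|e^{-2\kappa r}$ and $C_K^{-1}\le a\le C_K$. The last integrand, with its sign, is therefore at most
\[
\theta_Le^{-2\kappa r}\big(-a|\chi\pr f|^2+C_K|\chi\pr f|(|f|+|G|)+C|fG|\big)\le C_Ke^{-2\kappa r}(f^2+G^2).
\]
The other two terms are bounded directly.
\end{proof}

\subsection{Estimates for the tangential and normal derivatives}

Take $\chi:=\min(r,1)$ and define
\[
E(t):=1+\|\px^sq\|_0^2+\|\pt^mq\|_0^2+\|\chi\pr^sq\|_0^2 .
\]

\begin{Proposition}\label{high}
If $L$ is large enough, depending on $K$, then
\[
\|q(t)\|_s\le C_K\big(1+\|q(0)\|_s\big),\qquad 0\le t\le T_1 .
\]
\end{Proposition}

\begin{proof}
By Gronwall's inequality, it suffices to show that
\begin{equation}\label{E}
E'\le C_K(1+\|q\|_s^2),\qquad C_K^{-1}E\le1+\|q\|_s^2\le C_KE .
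\end{equation}

Let $\Gamma$ be one of $\px^s$, $\pt^m$, $\pr^s$. Then $f=\Gamma q$ solves the equation of Lemma \ref{energy}, with $\cJ=\Gamma J$ and
\begin{align*}
F&=-[\Gamma,b\cdot\nabla]q-\Gamma(cq)+[\Gamma,\zeta]J\in\cP_s,\\
G&=\theta_L^{-1}\big([\Gamma,\theta_La]\pr q+\Gamma(\theta_Ld)\big)\in\cP_{s+1}' .
\end{align*}
Indeed, $|\pr^k\theta_L|\le C_k\theta_L$, and in every term of $[\Gamma,\theta_La]\pr q$ at least one derivative falls on $\theta_La$. Since also $f\in\cP_s$, \eqref{P} gives
\[
\|f\|_0+\|F\|_0+\|G\|_0\le C_K(1+\|q\|_s).
\]

For $\Gamma=\px^s$ and $\Gamma=\pt^m$, we have $\Gamma J=0$ on $\partial\Om_L$, and we apply Lemma \ref{energy} without cutoff. For $\Gamma=\pr^s$ we use the cutoff $\chi$, which vanishes at $r=0$. Near $r=L$ the problem is
\[
\pt q=\ep\,\pr(a\,\pr q)+\ep\,\px^2q,\qquad \pr q|_{r=L}=0,
\]
where $a=a(t,x,q)$. Applying $\pr,\pr^3,\dots$ in turn shows that all $r$-derivatives of $q$ of odd order vanish at $r=L$. As $s$ is even, $\pr^sJ=\ep\,\pr^s(a\,\pr q)$ vanishes there too. Lemma \ref{energy} thus applies in all three cases. This proves the first inequality in \eqref{E}, and the second follows from the bound on $\|f\|_0$.

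For the third, note that $\theta_La\ge C_K^{-1}$ on $\Om_1$, while $\chi=1$ outside $\Om_1$. Formula \eqref{dt} with $j=m$ and \eqref{P} give
\[
\|\pr^sq\|_0\le\|\chi\pr^sq\|_0+C_K\big(\|\pt^mq\|_0+\ep\|q\|_s+1+\|q\|_{s-1}\big).
\]
Insert this into \eqref{interp} and use $\|q\|_0\le C_K$. We obtain
\[
\|q\|_s\le C_{K,\tau}E^{1/2}+C_K(\ep+\tau)\|q\|_s .
\]
The last term is absorbed when $\tau$ and $\ep=e^{-\mu L}$ are small.
\end{proof}

\subsection{Pointwise estimates for the lower-order terms}

Since the diffusion coefficient decays, we can treat the diffusion as a bounded source.

\begin{Proposition}\label{low}
On $[0,T_1]\times\Om_L$,
\[
|(\pt+b\cdot\nabla)q|+|(\pt+b\cdot\nabla)\nabla q|\le C_K(1+\|q\|_s).
\]
\end{Proposition}

\begin{proof}
Let $S:=(\pr+\zeta)J+\ep\px^2q$, so that $(\pt+b\cdot\nabla)q=S-cq$. Both $S$ and $\nabla S$ have the form $e^{-\mu r}\cP_3$. By \eqref{P}, $\kappa\le\mu$ and $s\ge6$, they are bounded by $C_K(1+\|q\|_s)$. The remaining terms $cq$, $\nabla(cq)$ and $[\nabla,b\cdot\nabla]q$ are bounded by \eqref{K}.
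\end{proof}

\section{Local-in-time existence and uniqueness}\label{sec:exist}

\subsection{Uniform bounds and lifespan}

Let $q^L$ be the solution given by Lemma \ref{local}, let $K=2K_0$, and let $L$ be large. As long as \eqref{K} holds, Proposition \ref{high} gives $\|q^L\|_s\le M$, where $M$ depends only on $K_0$. By Proposition \ref{low}, $q^L$ and $\nabla q^L$ then change by at most $C_0t$ along each trajectory of $b$, where $C_0$ depends only on $K_0$. The flow of $b$ maps $\overline{\Om_L}$ onto itself.

Set $T_0:=\min\{1,(4K_0C_0)^{-1}\}$. Up to time $T_0$ the preceding bound gives
\[
q^L\ge\frac3{4K_0},\qquad q^L,\ |\nabla q^L|\le K_0+\frac14,
\]
which improves \eqref{K} strictly. By continuity and Lemma \ref{local}, $q^L$ exists on $[0,T_0]$, and there it satisfies \eqref{K} and $\|q^L\|_s\le M$.

\subsection{Passage to the limit}

Since $\pt q^L\in\cP_2$, the norms $\|\pt q^L\|_{s-2}$ are uniformly bounded by \eqref{P}. On each fixed $\Om_l$, the space $H^s$ embeds compactly in $C^4$. By the Arzel\`a--Ascoli theorem, a subsequence of $q^L$ converges in $C([0,T_0];C^4(\overline{\Om_l}))$ for every $l$. The limit $q$ solves \eqref{Q}, and it satisfies \eqref{K} and $\|q\|_s\le M$. By the equation, $\pt q$ has two continuous space derivatives.

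Lemma \ref{equiv} now yields a classical solution $(u,v)$ of \eqref{BL}. By \eqref{inverse}, $u$ and $\om$ have four continuous space derivatives, and $\pt u$ and $\pt\om$ have two. Lemma \ref{dict} gives
\begin{equation}\label{WV}
\sup_{0\le t\le T_0}\big(\|W\|_X+\|1/W\|_{L^\infty}+\|V\|_X\big)\le C_1 .
\end{equation}
Here and below, $C_1,C_2,C_3$ depend only on $K_0$ and the fixed parameters. By \eqref{norms}, $\om$ is bounded in $H^{s,\gamma}$ and $u-U$ is bounded in $H^{s,\gamma-1}$. Both functions are continuous in $(t,x,y)$ and bounded in $H^s$, so they are weakly continuous in time with values in $H^s$.

It remains to prove the pointwise bounds in the definition of $H^{s,\gamma}_{\sigma,\delta}$. Let
\[
Z_\alpha:=(1+y)^{\sigma+\alpha_2}D^\alpha\om,\qquad Z:=(Z_\alpha)_{|\alpha|\le2},
\]
and write $e_1=(1,0)$, $e_2=(0,1)$. By \eqref{vort},
\begin{align*}
\cL Z_\alpha={}&(\sigma+\alpha_2)\frac v{1+y}Z_\alpha+(1+y)^{\sigma+\alpha_2}D^\alpha\py^2(\om^n)\\
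&-\sum_{0<\beta\le\alpha}\binom\alpha\beta\Big((1+y)^{\beta_2}D^\beta u\;Z_{\alpha-\beta+e_1}+(1+y)^{\beta_2-1}D^\beta v\;Z_{\alpha-\beta+e_2}\Big).
\end{align*}
We have $u=U-e^{-\lambda R}V$ and $\kappa<\lambda$. So \eqref{sob} and \eqref{WV} show that $|(1+y)^{\beta_2}D^\beta u|\le C_2$ for $|\beta|\le3$. Since $v=-\int_0^y\px u$, it follows that $|(1+y)^{\beta_2-1}D^\beta v|\le C_2$ for $|\beta|\le2$. The diffusion term has the form $e^{-\mu R}\cP_4$, with $(W,R)$ in place of $(q,r)$, and it is bounded by \eqref{P} and \eqref{par}. Therefore
\[
|\cL Z|\le C_3(1+|Z|).
\]

As $|v|\le C_2y$, the flow of $(u,v)$ maps $\overline\Om$ onto itself. Initially $|Z|\le(2\delta)^{-1}$ and $Z_{(0,0)}\ge2\delta$. Along each trajectory, Gronwall's inequality gives
\[
|Z(t)-Z(0)|\le(e^{C_3t}-1)\Big(1+\frac1{2\delta}\Big).
\]
Choose $T\in(0,T_0]$ so that the right-hand side is at most $\delta$ for $t\le T$. Then
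\[
Z_{(0,0)}\ge\delta,\qquad |Z|\le\frac1{2\delta}+\delta\le\frac1\delta\qquad\text{on }[0,T].
\]
Thus $\om\in L^\infty([0,T];H^{s,\gamma}_{\sigma,\delta})$. By Lemma \ref{data}, $T$ depends only on $s,\gamma,\sigma,n,\delta,U$ and $\|\om_0\|_{H_g^{s,\gamma}}$. This proves existence.

\subsection{An $L^2$ estimate and uniqueness}

Consider two solutions on $[0,T]$ in the class of Theorem \ref{main}, with the same data. By compact embedding, $u$ and $\om$ have four continuous space derivatives for each of them, and by the equations $\pt u$ and $\pt\om$ are continuous. By Lemmas \ref{dict} and \ref{equiv}, their transforms $q_1,q_2$ are classical solutions of \eqref{Q} that are bounded in $X$ and satisfy \eqref{K} for some $K$.

The difference $f=q_1-q_2$ satisfies
\[
\pt f+b\cdot\nabla f=(\pr+1)\cJ-cf,\qquad \cJ=\theta\,\big(a(q_1)\pr f+G\big),\qquad \cJ|_{r=0}=0,
\]
where
\[
G=\big(a(q_1)-a(q_2)\big)\pr q_2+d(q_1)-d(q_2),\qquad |G|\le C_K|f| .
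\]
The computation in Lemma \ref{energy} applies on $\Om$, with $\ep=0$, $\zeta=\chi=1$ and $\theta$ in place of $\theta_L$. Indeed, $\|\pt f\|_0$ is bounded by the equation. Also $f$, $b$ and $\cJ$ are bounded and the weight decays, so no term arises at infinity. Hence
\[
\frac d{dt}\|f\|_0^2\le C_K\|f\|_0^2 .
\]
Since $f|_{t=0}=0$, we conclude that $q_1=q_2$. By \eqref{crocco} and \eqref{inverse}, $u_1=u_2$, and then $v_1=v_2$. This completes the proof of Theorem \ref{main}. \qed

\end{document}
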